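\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HD}{\mathcal{H}_{\textsc{d}}}
\newcommand{\rQ}{\hat\rho_{\textsc{qft}}}
\newcommand{\rU}{\hat\rho_{\textsc{udw}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{result}{Result}

\begin{document}

\title{Localized Quantum Field Theories as Particle Detectors Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modes of a localized quantum field are known to behave as harmonic oscillator Unruh-DeWitt (UDW) detectors to leading order in the coupling $\lambda$. We bound the trace distance between the exact final states of the two models in static spacetimes, without expanding in $\lambda$ and without assuming Gaussian or uncorrelated initial states. For any isolated level of a probe in Minkowski spacetime the distance is $\mathcal{O}(\lambda^2\sqrt{T})$, where $T$ is the interaction time, so the equivalence persists long after perturbation theory has failed. We then construct a local counterterm with which a probe of size $\ell$ reproduces the renormalized UDW detector up to $\mathcal{O}(\ell^2)$ at every fixed value of the detector's coupling, and we show that this rate is optimal. For an inertial or uniformly accelerated probe of a massless field the bound is uniform in $T$, and the pointlike oscillator detector is recovered with error $\mathcal{O}(\ell)$.
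\end{abstract}

\maketitle

\section{Introduction}

Quantum field theory (QFT) is tested through devices that occupy a finite region and interact with a field for a finite time. Describing such devices within the theory is delicate, because the measurement rules of non-relativistic quantum mechanics can lead to superluminal signalling when applied to fields~\cite{Sorkin}.

Two descriptions are in common use. Particle detectors, such as the Unruh-DeWitt (UDW) model~\cite{Unruh,DeWitt}, couple a few quantum degrees of freedom to the field. They are close to experiment and, when the detector is a harmonic oscillator, they can be solved at finite coupling~\cite{LinHu,Brown,Blanco}. However, they are non-local when smeared and singular when pointlike~\cite{Broken,deRamon,Blanco}. In the framework of Fewster and Verch~\cite{FV} the probe is a second quantum field and the coupling is local. Much is now known about which observables and operations can be realized in this way~\cite{FJR,MSN}, but those results do not say how well a given detector model describes a given probe.

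Perche, Polo-G\'omez, Torres and Mart\'in-Mart\'inez~\cite{QFTPD} linked the two descriptions. They confined the probe field with an external potential and found that, for a probe in its vacuum and a zero-mean Gaussian target, the final state of one probe mode equals that of an oscillator UDW detector up to terms of order $\lambda^4$. They later extended this to two probes~\cite{Harvesting}. Torres~\cite{Torres} extended it to finitely many modes and more general states, and obtained a closed path integral expression from which the corrections can be generated order by order. Subsequent work relies on the same leading order equivalence~\cite{Stress,Invisible,Thesis}. To our knowledge the sum of the corrections has not been bounded. General error estimates for bosonic environments~\cite{Mascherpa,LiuLu} do not supply such a bound, since they require bounded coupling operators.

A leading order statement leaves out three regimes in which detectors are routinely used. The first is relaxation, which takes a time of order $\lambda^{-2}$ and involves all orders of the Dyson series. The second is strong coupling. The third is the pointlike limit, in which the coupling between the two fields must diverge if the detector's response is to stay finite.

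Here we establish the equivalence in these three regimes, with bounds on the trace distance between the exact final states. For the static model of~\cite{QFTPD} in Minkowski spacetime, with no modification, the distance is at most of order $\lambda^2\sqrt T$ (Result~\ref{res:long}). At arbitrary coupling the small parameter is instead the inverse of the gap to the discarded modes. With a suitable local counterterm, this gives an error of order $\ell^2$ for probes of size $\ell$ (Result~\ref{res:gap}). For a massless field and an inertial or uniformly accelerated probe the error does not grow with $T$, and the pointlike detector is the limit of a local QFT (Result~\ref{res:point}).

The paper proceeds as follows. Section~\ref{sec:detectors} reviews oscillator detectors and their renormalization. Section~\ref{sec:localized} describes the localized fields and constructs the counterterm. Section~\ref{sec:main} compares the exact dynamics of the two models, and Section~\ref{sec:point} treats the pointlike limit. We conclude in Section~\ref{sec:conclusions}. Three technical estimates are proved in the appendices.

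\section{Particle detector models}\label{sec:detectors}

This section fixes the detector model that we want to derive. Subsection~\ref{sub:UDW} introduces it, and Subsection~\ref{sub:self} recalls why it must be renormalized at finite coupling.

\subsection{The harmonic oscillator UDW model}\label{sub:UDW}

Consider a $3+1$ dimensional static globally hyperbolic spacetime $\mathbb{R}\times\Sigma$, with line element $\dd s^2=\beta(\bm x)^2(-\dd t^2+h_{ij}\dd x^i\dd x^j)$. Spatial integrals, Laplacians and the distance $d=d(\bm x,\bm x')$ will refer to the optical metric $h$. After multiplication by $\beta$, a real Klein-Gordon field $\phi$ has the Lagrangian $\frac12\|\dot\phi\|^2-\frac12\langle\phi,B\phi\rangle$ on $\mathcal{H}=L^2(\Sigma)$, where $B$ is $-\nabla^2$ plus a smooth function.

We assume that $B\geq0$ and that $B^{-1}$ has a positive kernel $G(\bm x,\bm x')$, finite off the diagonal. On compact sets it has the usual form $G=1/(4\pi d)+\mathcal{O}(1)$. Our main examples are a field of mass $m\geq0$ in Minkowski spacetime and a massless field in the Rindler wedge. In the latter, $\Sigma$ is hyperbolic space and $B=-\nabla^2-\alpha^2$, where $\alpha$ is the proper acceleration of the orbits with $\beta=1$. For $\operatorname{Re}s>0$, the respective kernels of $(B+s^2)^{-1}$ are
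\begin{equation}\label{eq:resolvents}
\frac{e^{-d\sqrt{m^2+s^2}}}{4\pi d}\qquad\text{and}\qquad\frac{\alpha\,e^{-sd}}{4\pi\sinh\alpha d}.
\end{equation}

A set of $n$ oscillator UDW detectors consists of unit mass oscillators $\hat q_j$, of frequencies $\Omega_j$, with interaction Hamiltonian
\begin{equation}\label{eq:UDW}
\hat H_I(t)=\sum_{j=1}^n\Big(\chi_j(t)\,\hat q_j\,\langle F_j,\hat\phi\rangle+\tfrac12c_j\,\chi_j(t)^2\,\hat q_j^2\Big).
\end{equation}
Here $\chi_j$ is the switching function and $F_j$ is the smearing function, into which we absorb the coupling strength. We call the model \emph{bare} if $c_j=0$, and \emph{renormalized} if $c_j=\langle F_j,B^{-1}F_j\rangle$.

\subsection{Self-energy and pointlike detectors}\label{sub:self}

For one detector with $\chi=1$, the infimum of the potential energy over $\phi$ is $\frac12(\Omega^2+c-\langle F,B^{-1}F\rangle)q^2$. If $F\geq0$ has size $\ell$ and total weight $g=\int F$, then $\langle F,B^{-1}F\rangle$ grows as $g^2/\ell$. The bare model is therefore unstable when the detector is strongly coupled or small. The renormalized model removes the instability with the standard counterterm of quantum Brownian motion~\cite{CL,FLO}.

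For a massless field in Minkowski spacetime or in the Rindler wedge, the pointlike version of the renormalized model is the Langevin equation~\cite{AB,LinHu}
\begin{equation}\label{eq:Langevin}
\ddot{\hat q}+\Omega^2\hat q+\gamma_0\,\chi\,\partial_t(\chi\hat q)=-g\,\chi\,\hat\phi_{\rm in}(t,\bm x_0),\qquad\gamma_0=\frac{g^2}{4\pi},
\end{equation}
where $\hat\phi_{\rm in}$ is the free incoming field and $\beta(\bm x_0)=1$. We will obtain this equation from a local QFT in Section~\ref{sec:point}.

\section{Localized quantum fields}\label{sec:localized}

\subsection{Scalar fields with confining potentials}

Following~\cite{QFTPD,Harvesting}, we probe $\phi$ with finitely many real scalar fields $\psi_a$, each localized by a static potential $V_a$ or by a cavity. The Lagrangian density is
\begin{equation}\label{eq:lag}
\mathcal{L}=\mathcal{L}_\phi-\sum_a\Big(\tfrac12\partial_\mu\psi_a\partial^\mu\psi_a+\big(\tfrac12m_{\textsc{d}}^2+V_a+\delta V_a\big)\psi_a^2+\lambda\,\chi_a(t)\zeta_a(\bm x)\,\psi_a\phi\Big),
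\end{equation}
with $\zeta_a$ smooth and compactly supported. The model of~\cite{QFTPD} has $\delta V_a=0$. We allow for an additional potential $\delta V_a=\chi_a^2Y_a(\bm x)/(2\beta^2)$, to be chosen below.

We multiply the probe fields by $\beta$ as well, and collect them into a vector $\psi$ in the direct sum $\HD$ of their $L^2$ spaces. The equations of motion become
\begin{equation}\label{eq:eom}
\ddot\psi+(A+\chi^2Y)\psi+\chi Z^\dagger\phi=0,\qquad\ddot\phi+B\phi+Z\chi\psi=0.
\end{equation}
Here $A=\bigoplus_aA_a$ is the self-adjoint spatial operator of the free probes, $\chi=\bigoplus_a\chi_a$, $Y=\bigoplus_aY_a$, and $Z\psi=\sum_aZ_a\psi_a$ with $Z_a=\lambda\beta^2\zeta_a$. We assume that the lowest probe frequency is positive and use it as the unit of energy, so that $A\geq1$.

The functions $\chi_a$ are smooth, take values in $[0,1]$ and are supported in $[0,T]$, with $T\geq1$. They vary only on finitely many intervals, which we call \emph{ramps}. Constants denoted by $C$ may depend on the number and lengths of the ramps and on bounds for the first three derivatives of $\chi$. They do not depend on $T$ unless we say so. At fixed $T$ every such smooth switching is allowed, since $[0,T]$ can be taken as a single ramp.

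Let $e_1,\dots,e_n$ be the accessible modes. They are real orthonormal eigenfunctions, $Ae_j=\Omega_j^2e_j$, each belonging to one probe. Let $P$ project onto their span and let $Q=1-P$. Both projectors commute with $A$ and $\chi$. Restricting $\psi$ to $q=\sum_jq_je_j$ in the Lagrangian with $Y=0$ gives the bare UDW model with $F_j=Ze_j$. This is the effective model found in~\cite{QFTPD}.

\subsection{A local counterterm}\label{sub:counter}

The static field sourced by the probes acts back on them through the bounded operator
\begin{equation}
W=Z^\dagger B^{-1}Z.
\end{equation}
It causes the instability of Subsection~\ref{sub:self} in the field theory too. We cannot subtract $W$, because it is non-local. A constant shift of $m_{\textsc{d}}^2$ would cancel the self-energy of one mode, but it would leave the term $QWP$. That term mixes the mode with the discarded ones, and in general it also grows as $1/\ell$.

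A position-dependent potential can cancel both. Suppose that the accessible modes are the ground modes $e_a>0$, one for each probe, and that $Z_a\geq0$ is supported where $e_a>0$. With $F_a=Z_ae_a$, define
\begin{equation}\label{eq:Y}
Y_a(\bm x)=\frac{Z_a(\bm x)}{e_a(\bm x)}\int\dd\bm x'\,G(\bm x,\bm x')F_a(\bm x').
\end{equation}
This is a smooth prescribed function, and $\delta V_a$ is supported in the coupling region. The theory~\eqref{eq:lag} thus remains local, with a compactly supported interaction, as in~\cite{FV}.

Let $D_a=Y_a-Z_aB^{-1}Z_a$. By construction $D_ae_a=0$. Moreover, expanding the square verifies that
\begin{equation}\label{eq:gsr}
\langle v,D_av\rangle=\frac12\iint\dd\bm x\,\dd\bm x'\,F_a(\bm x)G(\bm x,\bm x')F_a(\bm x')\left(\frac{v(\bm x)}{e_a(\bm x)}-\frac{v(\bm x')}{e_a(\bm x')}\right)^2\geq0,
\end{equation}
which is an instance of the ground state representation~\cite{FS}. For one probe, twice the potential energy is $\langle\psi,(A+\chi^2D_a)\psi\rangle+\|B^{1/2}\phi+\chi B^{-1/2}Z\psi\|^2$, so the theory is stable at every coupling. Since $\langle e_a,Y_ae_a\rangle=\langle F_a,B^{-1}F_a\rangle$, restricting this theory to the accessible modes gives exactly the renormalized UDW model.

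To treat both theories together we define operators $D$ and $S$ by
\begin{equation}\label{eq:DS}
\begin{aligned}
&\text{bare } (Y=0):&&D=0,&&S=W,\\
&\text{renormalized}:&&D=\textstyle\bigoplus_aD_a,\qquad&&S=W-\textstyle\bigoplus_aZ_aB^{-1}Z_a.
\end{aligned}
\end{equation}
In either case $\chi^2Y-\chi W\chi=\chi^2D-\chi S\chi$, where $D\geq0$, $DP=0$ and $[D,\chi]=0$. In the renormalized theory $S$ is the static interaction between different probes, and it vanishes for a single probe.

\subsection{Small probes}\label{sub:small}

We now define a family of renormalized probes that shrink while their frequencies $\Omega_a$ and couplings $g_a>0$ stay fixed. Confine $\psi_a$ by Dirichlet conditions to the ball of radius $\ell$ around $\bm x_a$, the points $\bm x_a$ being distinct. Choose $V_a$ so that
\begin{equation}
A_a=-\nabla^2-\mu_a(\ell)+\Omega_a^2,
\end{equation}
where $\mu_a(\ell)$ is the lowest Dirichlet eigenvalue of the ball. This is an attractive well, whereas~\cite{QFTPD} took $V\geq0$. The well offsets the kinetic energy of confinement, and $A_a$ remains positive.

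In normal coordinates around $\bm x_a$, let $Z_a$ be proportional to $z(\bm x/\ell)$, where $z\geq0$ is a fixed nonzero smooth function supported in $|\bm y|\leq1/2$. The normalization is fixed by $\int F_a=g_a$.

In the coordinates $\bm y=\bm x/\ell$, the metric $h/\ell^2$ converges smoothly to the flat one. Hence the Dirichlet eigenvalues multiplied by $\ell^2$ converge to those of the flat unit ball. Likewise $\ell^{3/2}e_a$ converges to the flat ground state, uniformly on $|\bm y|\leq1/2$. It follows that $Z_a$ is of order $\ell^{-3/2}$, so the coupling between the fields diverges as $\ell\to0$. Let $\Delta$ be the lowest discarded frequency. Using $G\leq C/d$ in Eq.~\eqref{eq:Y}, and $0\leq D\leq Y$, we find for small $\ell$
\begin{equation}\label{eq:scaling}
\Delta^{-2}\leq C\ell^2,\qquad\int Z_a^2\leq C,\qquad\|D\|\leq\frac{C}{\ell}\leq\Delta^2,\qquad\|S\|\leq C.
\end{equation}
The last bound holds because $G$ is bounded between different balls.

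\section{Localized quantum fields as particle detectors beyond perturbation theory}\label{sec:main}

We now compare two states of the accessible modes at time $T$. The first, $\rQ$, is given by the field theory~\eqref{eq:eom}. The second, $\rU$, is given by the corresponding bare or renormalized UDW model, started from the same initial state with the discarded modes traced out.

\subsection{The exact final states}\label{sub:exact}

Both models are linear, so their Heisenberg evolution is fixed by classical solutions, as in~\cite{FV}. To real Cauchy data $u=(\psi,\dot\psi,\phi,\dot\phi)$ we associate the quadrature and the norm
\begin{align}
\hat X(u)&=\langle\dot\psi,\hat\psi\rangle-\langle\psi,\dot{\hat\psi}\rangle+\langle\dot\phi,\hat\phi\rangle-\langle\phi,\dot{\hat\phi}\rangle,\\
\|u\|_*^2&=\|A^{1/2}\psi\|^2+\|\dot\psi\|^2+\|B^{1/2}\phi\|^2+\|\dot\phi\|^2+\|\phi\|^2+\|B^{-1/2}\dot\phi\|^2.
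\end{align}
We purify the initial state to a vector $\Psi$ and assume only that it has bounded fourth moments: for some $\nu$ and all $u,v$,
\begin{equation}\label{eq:state}
\|\hat X(u)\hat X(v)\Psi\|\leq\nu\,\|u\|_*\|v\|_*.
\end{equation}
Every Fock space state with finite $\langle\hat N^2\rangle$, where $\hat N$ is the total number operator, satisfies this with $\nu$ a universal multiple of $\langle(\hat N+2)^2\rangle^{1/2}$. Such a state may be non-Gaussian and may correlate the probes with the target.

Products of vacuum or thermal states at temperatures up to $\Theta$ also qualify. Indeed, $\omega\coth(\omega/2\Theta)\leq\omega+2\Theta$ gives $\langle\hat X(u)^2\rangle\leq(\frac12+\Theta)\|u\|_*^2$, and Wick's theorem then gives $\nu=\sqrt3(\frac12+\Theta)$. This includes the Minkowski vacuum seen from the Rindler wedge. None of these values of $\nu$ depends on the size of the probes.

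If $u(t)$ solves Eq.~\eqref{eq:eom}, then $\hat X(u(t))$, formed with the Heisenberg fields at time $t$, is independent of $t$. The $2n$ canonical quadratures of the accessible modes at time $T$ are therefore initial quadratures $\hat X(u_i)$. The $u_i$ are found by evolving the data $(0,e_j,0,0)$ and $(-e_j,0,0,0)$ from $T$ back to $0$. The UDW model gives data $u_i'$ in the same way. Appendix~\ref{app:states} shows that if all these data have norm at most $\kappa\geq1$, then
\begin{equation}\label{eq:transfer}
\|\rQ-\rU\|_1\leq C_n(1+\nu)\,\kappa^3\max_i\|u_i-u_i'\|_*.
\end{equation}
The reflection $t\to T-t$ preserves the norm and the class of switching functions. We may thus estimate the right-hand side by placing the data at $t=0$ and evolving forward.

The next step is to eliminate the target field. For a real $\HD$-valued function $v(t)$, define
\begin{equation}\label{eq:xi}
\xi[v](t)=\int_0^t\dd t'\,e^{-\ii\sqrt B(t-t')}B^{-1/2}Zv(t'),\qquad\Gamma v=\operatorname{Re}Z^\dagger B^{-1/2}\xi[v].
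\end{equation}
The causal convolution $\Gamma$ describes radiation reaction. It is an operator-valued version of the memory function of~\cite{FLO}. The spaces $L^p$ and $H^k$ below refer to $\HD$-valued functions on $[0,T]$, with derivatives taken in time only. Let $\gamma$ be the norm of $\Gamma$ on $L^2$. Appendix~\ref{app:Gamma} shows that in the two examples of Eq.~\eqref{eq:resolvents}, for every $T$,
\begin{equation}\label{eq:gamma}
\gamma\leq\frac1{4\pi}\sum_a\int Z_a^2.
\end{equation}
In a general static spacetime the same holds with $1/4\pi$ replaced by a constant that depends on $T$ and on a compact set containing the supports of the $Z_a$. Differentiating Eq.~\eqref{eq:xi} gives
\begin{equation}\label{eq:passive}
\partial_t\|\xi[v]\|^2=2\langle v,\Gamma v\rangle,\qquad\text{so that}\qquad\|\xi[v](t)\|^2\leq2\gamma\|v\|_{L^2}^2.
\end{equation}

Given a probe history $w(t)$, let $\phi_w$ solve $\ddot\phi_w+B\phi_w=-Z\chi w$ with zero initial data, and let $U[w]=(w,\dot w,\phi_w,\dot\phi_w)|_{t=T}$. Duhamel's formula and an integration by parts give
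\begin{equation}\label{eq:xiphi}
\xi[\chi w]=\ii\phi_w-B^{-1/2}\dot\phi_w,\qquad\xi[\partial_t(\chi w)]=-\ii\sqrt B\,\xi[\chi w]+B^{-1/2}Z\chi w.
\end{equation}
Since $\chi(T)=0$, the target field contributes to $\|U[w]\|_*^2$ the amount
\begin{equation}\label{eq:fieldpart}
\|\xi[\chi w](T)\|^2+\|\xi[\partial_t(\chi w)](T)\|^2\leq2\gamma\|\chi w\|_{H^1}^2.
\end{equation}
Equation~\eqref{eq:xiphi} also gives $Z^\dagger\phi_w=\Gamma\partial_t(\chi w)-W\chi w$. The solution $\psi$ of the field theory and the solution $q=Pq$ of the UDW model, which have the same initial data, therefore obey
\begin{equation}\label{eq:K}
\K\psi=0,\qquad P\K q=0,\qquad\text{where}\quad\K=\partial_t^2+A+\chi^2D+\chi\R\chi,\quad\R=\Gamma\partial_t-S.
\end{equation}
On functions of the form $v=\chi w$, the operator $\R$ commutes with $\partial_t$, and so
\begin{equation}\label{eq:eps}
\|\R v\|_{H^k}\leq\epsilon\|v\|_{H^{k+1}},\qquad\epsilon:=\gamma+\|S\|.
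\end{equation}
The parameter $\epsilon$ is proportional to $\lambda^2$.

These equations are stable uniformly in time. Suppose that $D\leq A$ and $\|S\|\leq1/2$. Appendix~\ref{app:energy} shows that if $\K w=f$, or if $w=Pw$ and $P\K w=f$, then
\begin{equation}\label{eq:stab}
\|U[w]\|_*+\sup_t\big(\|\dot w\|+\|A^{1/2}w\|\big)\leq C\big(\|\dot w(0)\|+\|A^{1/2}w(0)\|+\|f\|_{L^1}\big),
\end{equation}
where $C$ depends only on the ramps and on an upper bound for $\gamma$. If $\|S\|>1/2$ the estimate still holds, with $C$ depending also on $T$ and $\|S\|$.

From now on $C$ may depend on $n$ and on $\max_j\Omega_j$ as well. Equation~\eqref{eq:stab} gives $\kappa\leq C$ and $\sup_t(\|q\|+\|\dot q\|)\leq C$. The UDW equation $\ddot q=-Aq-\chi P\R\chi q$ and its time derivative then give
\begin{equation}\label{eq:qH3}
\|q\|_{H^3}\leq C\|q\|_{H^1}\leq C\sqrt T.
\end{equation}
Because $Dq=0$, the UDW solution fails to solve the full equation only by the residual
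\begin{equation}\label{eq:r}
r:=\K q=\chi Q\R\chi q,\qquad\|r\|_{H^2}\leq C\epsilon\|q\|_{H^3}.
\end{equation}
This residual drives the discarded modes off resonance, so most of it can be absorbed in a small correction $\eta(t)$, as in adiabatic elimination. Suppose that $\eta$ and $\dot\eta$ vanish at $t=0$ and $t=T$. Then $w=\psi-q-\eta$ has zero initial data and $\K w=-(r+\K\eta)$. Applying Eq.~\eqref{eq:stab} to $w$ and Eq.~\eqref{eq:fieldpart} to $\eta$, we obtain
\begin{equation}\label{eq:master}
\|U[\psi]-U[q]\|_*\leq C\big(\|r+\K\eta\|_{L^1}+\|\eta\|_{H^1}\big).
\end{equation}
By Eq.~\eqref{eq:transfer}, it only remains to choose $\eta$.

\subsection{Long interaction times}

Consider the bare theory, and let $P$ project onto the eigenspace of an isolated eigenvalue $\Omega^2$ of $A$, of finite multiplicity. For a nondegenerate level of one probe this is the single mode studied in~\cite{QFTPD}. Set $\delta=\epsilon\sqrt T$. We want to show that $\|\rQ-\rU\|_1\leq C(1+\nu)\delta$. The left-hand side never exceeds $2$, so we may assume $\delta\leq1/2$. Then $\gamma$ and $\|S\|$ are at most $1/2$, and Eq.~\eqref{eq:stab} applies.

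Write $\N=\partial_t^2+\Omega^2$ and choose $\eta=-(A-\Omega^2)^{-1}r$. This is well defined because $r=Qr$, and it vanishes at the endpoints, with its derivative, because $r$ contains a factor of $\chi$. We then have
\begin{equation}
r+\K\eta=-(A-\Omega^2)^{-1}\N r+\chi\R\chi\eta.
\end{equation}
Equations~\eqref{eq:qH3} and~\eqref{eq:r} give $\|\eta\|_{H^1}\leq C\delta$. By the Cauchy-Schwarz inequality, $\|\chi\R\chi\eta\|_{L^1}\leq C\sqrt T\epsilon\,\delta\leq C\delta$.

To bound $\N r$, note first that $\N q=-\chi P\R\chi q$, so $\|\N q\|_{H^1}\leq C\delta\leq C$. In particular the $H^2$ norm of $q$ over the ramps is at most $C$. Since $\N(\chi q)=\chi\N q+2\dot\chi\dot q+\ddot\chi q$, it follows that $\|\N(\chi q)\|_{H^1}\leq C$. Now
\begin{equation}
\N r=\chi Q\R\,\N(\chi q)+(2\dot\chi\,\partial_t+\ddot\chi)\,Q\R\chi q.
\end{equation}
The first term has $L^2$ norm at most $C\epsilon$, and hence $L^1$ norm at most $C\delta$. The second has $L^2$ norm at most $C\delta$ and is supported on the ramps, so its $L^1$ norm is also at most $C\delta$. Equations~\eqref{eq:master} and~\eqref{eq:transfer} now give our first result.

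\begin{result}\label{res:long}
In the bare theory, let the accessible modes span the eigenspace of an isolated eigenvalue $\Omega^2$ of $A$. For every initial state satisfying Eq.~\eqref{eq:state},
\begin{equation}
\|\rQ-\rU\|_1\leq C(1+\nu)\,\epsilon\sqrt T,
\end{equation}
where $C$ depends only on $n$, $\Omega$, the ramps, and the distance from $\Omega^2$ to the rest of the spectrum.
\end{result}

In the examples of Eq.~\eqref{eq:resolvents}, $\epsilon/\lambda^2$ is bounded independently of $T$. The two models then agree as $\lambda\to0$ whenever $\lambda^4T\to0$. At the relaxation time $T\sim\lambda^{-2}$, where every order of the Dyson series contributes, they differ by $\mathcal{O}(\lambda)$.

\subsection{Arbitrary coupling strength}\label{sub:gap}

Now consider either theory, and suppose that the discarded modes have frequencies at least $\Delta\geq1$ and that $\|D\|\leq\Delta^2$. Since $D=QDQ$, this implies $D\leq A$. The operator $M_0(t)=A+\chi^2D$ commutes with $Q$ and is at least $\Delta^2$ on its range. On that range
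\begin{equation}
\partial_tM_0^{-1}=-2M_0^{-1}\chi\dot\chi DM_0^{-1},
\end{equation}
so $M_0^{-1}$ and its first two derivatives have norm at most $C/\Delta^2$ there. Choose $\eta=-M_0^{-1}r$. Then $r+\K\eta=\ddot\eta+\chi\R\chi\eta$, and Eqs.~\eqref{eq:eps}, \eqref{eq:qH3} and~\eqref{eq:r} give
\begin{equation}\label{eq:etagap}
\|\eta\|_{H^2}+\|r+\K\eta\|_{L^2}\leq\frac{C\epsilon}{\Delta^2}\|q\|_{H^1}.
\end{equation}
We use $\|q\|_{H^1}\leq C\sqrt T$, pass from $L^2$ to $L^1$ at the cost of another $\sqrt T$, and apply Eqs.~\eqref{eq:master} and~\eqref{eq:transfer}. For the small probes of Subsection~\ref{sub:small}, Eqs.~\eqref{eq:scaling} and~\eqref{eq:gamma} show that $\epsilon$ stays bounded while $\Delta^{-2}\leq C\ell^2$. We have thus proved the following.

\begin{result}\label{res:gap}
In the bare or the renormalized theory, let all discarded frequencies be at least $\Delta\geq1$, with $\|D\|\leq\Delta^2$ and $\|S\|\leq1/2$. For every initial state satisfying Eq.~\eqref{eq:state},
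\begin{equation}
\|\rQ-\rU\|_1\leq C(1+\nu)\,\frac{\epsilon\,T}{\Delta^2},
\end{equation}
where $C$ depends only on $n$, $\max_j\Omega_j$, the ramps and an upper bound for $\gamma$. The condition on $S$ can be dropped if $C$ may depend on $T$ and $\|S\|$. In particular, consider any number of small probes, with any fixed couplings $g_a$ and fixed switchings, in any of the spacetimes of Subsection~\ref{sub:UDW}. Then, for small $\ell$,
\begin{equation}\label{eq:l2}
\|\rQ-\rU\|_1\leq C(1+\nu)\,\ell^2,
\end{equation}
with $C$ independent of $\ell$ and of the state.
\end{result}

These bounds concern the joint state of all the accessible modes, so they also control the correlations between probes. For example, if the distance from $\rU$ to the set of separable states exceeds the bound, then $\rQ$ is entangled. This gives a finite coupling counterpart of the leading order harvesting results of~\cite{Harvesting}.

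\subsection{Recovering the leading order equivalence}

The bounds above are of second order in $\lambda$ and hold for general states. They improve to fourth order for the states used in~\cite{QFTPD}. Fix $T$, and let the initial state be a product of zero-mean Gaussian states of the accessible modes, the discarded modes and the target. Let $\delta=\epsilon$ in the setting of Result~\ref{res:long}, with $\epsilon$ small, and $\delta=\epsilon/\Delta^2$ in that of Result~\ref{res:gap}.

The estimates for $\eta$ and $w$ give $\|\psi-q\|_{H^1}\leq C\delta$. We compare the three components of $U[\psi]$ and $U[q]$ in turn. Since $P\K(P\psi-q)=-\chi P\R\chi Q(\psi-q)$, Eq.~\eqref{eq:stab} shows that the accessible components differ by at most $C\epsilon\delta$. By Eq.~\eqref{eq:fieldpart}, the target components have size at most $C\sqrt\gamma$ and differ by at most $C\sqrt\gamma\,\delta$. The discarded component is zero for $q$ and at most $C\delta$ for $\psi$.

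In a product state with zero means the three components contribute additively to the covariance matrices $\sigma,\sigma'$ of $\rQ,\rU$. These therefore differ by at most $C\nu(\epsilon\delta+\gamma\delta+\delta^2)\leq C\nu\epsilon\delta$. For zero-mean Gaussian states with $\sigma_{ik}=\langle\{\hat X_i,\hat X_k\}\rangle$, Theorem~1 of~\cite{Bittel} and H\"older's inequality give $\|\hat\rho-\hat\rho'\|_1\leq\frac{1+\sqrt3}{4}\max(\|\sigma\|,\|\sigma'\|)\,\|\sigma-\sigma'\|_1$. Hence
\begin{equation}
\|\rQ-\rU\|_1\leq C\nu^2\epsilon\,\delta=\mathcal{O}(\lambda^4),
\end{equation}
with $C$ depending on $T$. In our setting, the formal $\mathcal{O}(\lambda^4)$ remainder of~\cite{QFTPD} is thus a bound in trace norm, and it carries an extra factor $\Delta^{-2}$ when there is a gap.

\section{The pointlike limit}\label{sec:point}

In this section the target is a massless field in the Rindler wedge or in Minkowski spacetime, the latter being the case $\alpha\to0$. There is one small probe, centred at $\bm x_0$ with $\beta(\bm x_0)=1$. It has frequency $\Omega=1$, ground mode $e$ and arbitrary coupling $g>0$. We take $\chi=1$ except on one initial and one final ramp, and we identify $q$ with its coefficient along $e$. Constants may now depend on $g$, $\alpha$ and $z$.

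\subsection{Uniformity in the interaction time}

The factor $T$ in Result~\ref{res:gap} can be removed because radiation damping makes $q$ decay. By Eqs.~\eqref{eq:resolvents} and~\eqref{eq:Laplace},
\begin{equation}\label{eq:delay}
\Gamma v(t,\bm x)=Z(\bm x)\int\dd\bm x'\,\frac{\alpha Z(\bm x')}{4\pi\sinh\alpha d}\int_0^d\dd t'\,v(t-t',\bm x'),
\end{equation}
where $v=0$ at negative times, and $d\leq\ell$ on the support of $Z$. For $\theta>0$ define the weighted norms $\|v\|_{k,\theta}^2=\sum_{i\leq k}\int_0^T\dd t\,e^{2\theta t}\|\partial_t^iv\|^2$. In these norms $\Gamma$ is bounded by $e^{\theta\ell}\int Z^2/4\pi$. Thus Eq.~\eqref{eq:etagap} and the first inequality of Eq.~\eqref{eq:qH3} hold in the weighted norms as well.

The operator $P\Gamma P$ is convolution with a nonnegative function supported in $[0,\ell]$, whose integral is $\gamma_0(1+\mathcal{O}(\ell^2))$. Hence $\|(P\Gamma-\gamma_0)v\|_{0,\theta}\leq C\ell\|v\|_{1,\theta}$ for $v=\partial_t(\chi q)$. The UDW equation can then be written as
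\begin{equation}\label{eq:ode}
\ddot q+q+\gamma_0\chi\partial_t(\chi q)=f,\qquad\|f\|_{0,\theta}\leq C\ell\|q\|_{2,\theta}\leq C\ell\|q\|_{1,\theta}.
\end{equation}
Outside the two ramps the left-hand side is a damped oscillator. We can therefore fix $\theta>0$, depending only on $g$, so that its propagator is bounded by $Ce^{-2\theta(t-t')}$ for $0\leq t'\leq t\leq T$.

Let $q_0$ solve Eq.~\eqref{eq:ode} with $f=0$ and the same initial data as $q$, so that $\|q_0\|_{2,\theta}\leq C$. Duhamel's formula and Young's inequality give
\begin{equation}\label{eq:qq0}
\|q-q_0\|_{1,\theta}+\sup_t\big(|q-q_0|+|\dot q-\dot q_0|\big)\leq C\ell\|q\|_{1,\theta}.
\end{equation}
For $\ell$ below a threshold independent of $T$, this implies $\|q\|_{1,\theta}\leq C$. Since $\|v\|_{L^1}\leq(2\theta)^{-1/2}\|v\|_{0,\theta}$, the weighted form of Eq.~\eqref{eq:etagap} bounds the right-hand side of Eq.~\eqref{eq:master} by $C\ell^2$ for every $T$.

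Next we compare with the pointlike model. Multiply Eq.~\eqref{eq:Langevin} by a solution of its adjoint homogeneous equation, which is the time-reflected one, and integrate by parts. This shows that its final quadratures are given by the construction of Subsection~\ref{sub:exact}, with $q$ replaced by $q_0$ and the source $\chi qF$ by $g\chi q_0\delta_{\bm x_0}$. By Eqs.~\eqref{eq:qq0} and~\eqref{eq:fieldpart}, replacing $q$ by $q_0$ changes the data by at most $C\ell$.

What remains is the field generated by the source $\chi q_0J$, where $J=F-g\delta_{\bm x_0}$. The spectral density of $B$ follows from Eq.~\eqref{eq:resolvents}. With a tilde for the Fourier transform in time, it gives the squared norm of the corresponding data as
\begin{equation}
\int_0^\infty\frac{\dd\omega}{2\pi^2}(1+\omega^2)\,|\widetilde{\chi q_0}(\omega)|^2\iint\dd\bm x\,\dd\bm x'\,J(\bm x)J(\bm x')\,\frac{\alpha\sin\omega d}{\omega\sinh\alpha d}.
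\end{equation}
The last factor differs from $1$ by at most $(\omega^2+\alpha^2)d^2/6$, and $\int J=0$. The expression is therefore at most $C\ell^2\|\chi q_0\|_{H^2}^2\leq C\ell^2$. So the pointlike data lie within $C\ell$ of the UDW data. Being limits of canonical quadratures, the pointlike ones are canonical too, and Eq.~\eqref{eq:transfer} applies to them. We arrive at our third result.

\begin{result}\label{res:point}
Consider a small inertial or uniformly accelerated probe of a massless field, switched on and off by two fixed ramps. Let $\hat\rho_{\rm pt}$ be the final state given by Eq.~\eqref{eq:Langevin}. For every $g>0$ there are constants $C$ and $\ell_0$ such that, for all $\ell\leq\ell_0$, all $T$, and all initial states satisfying Eq.~\eqref{eq:state},
\begin{equation}
\|\rQ-\rU\|_1\leq C(1+\nu)\,\ell^2,\qquad\|\rQ-\hat\rho_{\rm pt}\|_1\leq C(1+\nu)\,\ell.
\end{equation}
\end{result}

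In particular, take an accelerated probe in the Minkowski vacuum. The exact response of the pointlike oscillator to the Unruh bath is the limit of the response of a local field theory, however long the interaction lasts.

\subsection{Optimality of the rate}

We finally show that the rate $\ell^2$ cannot be improved. Work in Minkowski spacetime with $\chi\not\equiv0$ and $T$ fixed. Start the accessible mode in the coherent state with $\langle\hat q\rangle=1$ and $\langle\dot{\hat q}\rangle=0$, and everything else in the vacuum. The mean values in the two models are then the solutions $\psi$ and $q$ of Eq.~\eqref{eq:K}.

Rescale the cavity unitarily to the unit ball, and normalize $z$ so that $\langle z,e\rangle=1$. Then $\ell^2M_0=L+\mathcal{O}(\ell)$, where $L=-\nabla^2-\pi^2$. By Eq.~\eqref{eq:delay}, $\Gamma$ is uniformly bounded and $\Gamma v\to\gamma_0z\langle z,v\rangle$ in $L^2$ for each $v$. Equation~\eqref{eq:stab} gives $\|Qw\|\leq\Delta^{-1}\|A^{1/2}w\|\leq C\ell^3$, so $Q\psi=\eta+\mathcal{O}(\ell^3)$. Together with Eq.~\eqref{eq:qq0}, this shows that
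\begin{equation}
\ell^{-2}Q\psi\longrightarrow-\gamma_0\,\chi\,\partial_t(\chi q_0)\,L^{-1}Qz\qquad\text{in }L^2.
\end{equation}

The difference of the means, $b=\langle e,\psi\rangle-q$, has zero initial data and solves the UDW equation with source $-\chi\partial_t\langle e,\Gamma\chi Q\psi\rangle$. Let $p$ solve the adjoint UDW equation with $p(T)=\cos T$ and $\dot p(T)=-\sin T$. By the time-reflected Eq.~\eqref{eq:qq0}, $p$ converges in $H^1$ to the solution $p_0$ of $\ddot p_0+p_0-\gamma_0\chi\partial_t(\chi p_0)=0$ with the same final data. Multiplying the equation for $b$ by $p$ and integrating by parts, we find
\begin{equation}
\begin{aligned}
\ell^{-2}\big(p\dot b-\dot pb\big)\big|_{t=T}&=\ell^{-2}\int_0^T\dd t\,\partial_t(\chi p)\,\langle e,\Gamma\chi Q\psi\rangle\\
&\longrightarrow-\gamma_0^2\,\langle Qz,L^{-1}Qz\rangle\int_0^T\dd t\,\chi^2\,\partial_t(\chi p_0)\,\partial_t(\chi q_0).
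\end{aligned}
\end{equation}
The inner product is positive, because $z$ vanishes near the wall and so is not a multiple of $e$. The last integral is an entire function of $\gamma_0$, and at $\gamma_0=0$ it equals $\int\chi^2[\partial_t(\chi\cos t)]^2\,\dd t>0$. The limit is thus nonzero for all $g$ outside a discrete set.

For such $g$, a fixed quadrature $\hat X$ has means $x$ and $x'$ in the two models that differ at exactly order $\ell^2$. Both states are Gaussian with bounded variances, so their expectation values of $e^{\ii\hat X}$ differ by at least a fixed multiple of $|\sin(x-x')|$. We conclude that
\begin{equation}
\liminf_{\ell\to0}\;\ell^{-2}\,\|\rQ-\rU\|_1>0.
\end{equation}

\section{Conclusions}\label{sec:conclusions}

We have shown that the equivalence between localized quantum fields and oscillator particle detectors holds beyond perturbation theory. For the unmodified model of~\cite{QFTPD} in flat spacetime, it survives for all times much shorter than $\lambda^{-4}$. With the local potential~\eqref{eq:Y} it holds at every coupling, with an error of order $\ell^2$ that cannot be improved in general. For inertial and uniformly accelerated probes of a massless field, the error is uniform in time and the pointlike detector emerges as a limit of microcausal theories. The bounds are in trace norm, so they apply to every measurement on the accessible modes after the interaction.

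Our analysis assumes a static background and a coupling that factors into a switching function and a spatial profile, and the small probes require an attractive well. It also relies on linearity. A two-level detector at finite coupling would require a different probe theory, and deriving it with comparable control remains open.

\appendix

\section{Bounds on the radiation reaction}\label{app:Gamma}

In this appendix we prove Eq.~\eqref{eq:gamma} and its curved spacetime version, together with a local estimate needed in Appendix~\ref{app:energy}. The operator $\Gamma$ is convolution with $Z^\dagger B^{-1}\cos(\sqrt Bt)Z$, whose Laplace transform is
\begin{equation}\label{eq:Laplace}
s^{-1}Z^\dagger\big[B^{-1}-(B+s^2)^{-1}\big]Z.
\end{equation}
By Plancherel's theorem, $\gamma$ is at most the supremum of the norm of this operator over $\operatorname{Re}s>0$.

In Minkowski spacetime let $k=\sqrt{m^2+s^2}$, with $\operatorname{Re}k>0$. Then $|e^{-md}-e^{-kd}|\leq d|k-m|$ and $|k-m|^2\leq|k-m||k+m|=|s|^2$. In the Rindler wedge, $|1-e^{-sd}|\leq|s|d$ and $\alpha d\leq\sinh\alpha d$. In both cases the kernel of~\eqref{eq:Laplace} is bounded by $|Z_a(\bm x)Z_b(\bm x')|/4\pi$. Taking the Hilbert-Schmidt norm gives Eq.~\eqref{eq:gamma}.

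Next, let $I=[t_0,t_1]\subset[0,T]$, and let $\gamma_I\leq\gamma$ be the norm of $\Gamma$ on an interval of that length. We claim that
\begin{equation}\label{eq:local}
\|\Gamma v\|_{L^2(I)}\leq\gamma_I\|v\|_{L^2(I)}+\sqrt{2\gamma_I}\,\|\xi[v](t_0)\|.
\end{equation}
The part of $v$ supported in $I$ gives the first term. The earlier part contributes $\operatorname{Re}Z^\dagger B^{-1/2}e^{-\ii\sqrt B(t-t_0)}\xi[v](t_0)$. Its pairing with any real $y$ supported in $I$ is at most $\|\xi[y](t_1)\|\,\|\xi[v](t_0)\|$, and Eq.~\eqref{eq:passive} gives $\|\xi[y](t_1)\|\leq\sqrt{2\gamma_I}\|y\|_{L^2}$. This proves the claim. The duality used here is the one behind Kato's smoothing estimates~\cite{Kato}.

Finally, consider a general static spacetime, with $\bm x$ and $\bm x'$ in a fixed compact set. For $0\leq t\leq\tau$ and $\tau$ small, the kernel of $\sin(\sqrt Bt)/\sqrt B$ has the Hadamard form~\cite{Friedlander}
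\begin{equation}
G_R=\frac{1+\mathcal{O}(d)}{4\pi d}\,\delta(t-d)+\text{a bounded function}.
\end{equation}
The kernel of $B^{-1}\cos(\sqrt Bt)$ is $G-\int_0^tG_R$. Its modulus is thus at most $1/(4\pi d)+C$ for $t<d$, and at most $C$ for $t>d$. The integral of this modulus over $[0,\tau]$ is bounded uniformly in $\bm x$ and $\bm x'$. Young's inequality in time and the Cauchy-Schwarz inequality in space give $\gamma_{[0,\tau]}\leq C\sum_a\int Z_a^2$.

Now divide $[0,T]$ into $N$ intervals of length at most $\tau$. By Eqs.~\eqref{eq:passive} and~\eqref{eq:local}, each block of $\Gamma$ has norm at most $2\gamma_{[0,\tau]}$. Therefore $\gamma\leq2N\gamma_{[0,\tau]}$, as required.

\section{Energy estimates}\label{app:energy}

Here we prove Eq.~\eqref{eq:stab}. The solutions to which it is applied have initial data in the domain of $A$, and all couplings are bounded and smooth in time, so the differentiations below are justified. Let $M=A+\chi^2D-\chi S\chi$. The equation $\K w=f$ reads
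\begin{equation}
\ddot w+Mw+\chi\Gamma\partial_t(\chi w)=f.
\end{equation}
From $A\geq1$, $0\leq D\leq A$ and $\|S\|\leq1/2$ we get $\frac12A\leq M\leq\frac52A$ and $\pm\dot M\leq CM$. Off the ramps $\dot M=0$.

Define $\Pi=\dot w+\chi\Gamma\chi w$, which obeys $\dot\Pi=f-Mw+\dot\chi\Gamma\chi w$, and the two energies
\begin{align}
E_1&=\|\dot w\|^2+\langle w,Mw\rangle+\|\xi[\partial_t(\chi w)]\|^2,\\
E_0&=\|w\|^2+\langle\Pi,M^{-1}\Pi\rangle+\|\xi[\chi w]\|^2.
\end{align}
The second controls the low frequencies of the target, which matter for massless fields. Using Eq.~\eqref{eq:passive}, we find
\begin{align}
\dot E_1&=2\langle\dot w,f\rangle+\langle w,\dot Mw\rangle+2\langle\dot\chi w,\Gamma\partial_t(\chi w)\rangle,\\
\dot E_0&=2\langle M^{-1}\Pi,f+\dot\chi\Gamma\chi w\rangle-\langle M^{-1}\Pi,\dot MM^{-1}\Pi\rangle.
\end{align}
Let $E=E_0+E_1$. Off the ramps $\dot E\leq C\|f\|\sqrt E$, so $\sqrt E$ grows by at most $C\int\|f\|$, whatever the length of the interval.

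On a ramp starting at $t_0$,
\begin{equation}
\dot E\leq C\|f\|\sqrt E+CE+\|\Gamma\chi w\|^2+\|\Gamma\partial_t(\chi w)\|^2.
\end{equation}
For $v=\chi w$ and for $v=\partial_t(\chi w)$ we have $\|v\|^2\leq CE$ and $\|\xi[v]\|^2\leq E$. Integrating and using Eq.~\eqref{eq:local} gives
\begin{equation}
E(t)\leq CE(t_0)+C\int_{t_0}^tE+C\int_{t_0}^t\|f\|\sqrt E.
\end{equation}
The last term is at most $\frac12\sup_{[t_0,t]}E+C(\int_{t_0}^t\|f\|)^2$. Gr\"onwall's inequality, applied to $\sup_{[t_0,t]}E$, then gives $\sqrt{E(t)}\leq C\sqrt{E(t_0)}+C\int_{t_0}^t\|f\|$ on the ramp. Since the number of ramps is fixed,
\begin{equation}\label{eq:Ebound}
\sqrt{E(t)}\leq C\sqrt{E(0)}+C\int_0^t\|f\|\qquad\text{for all }t\in[0,T].
\end{equation}
At the endpoints $M=A$ and $\Pi=\dot w$. Hence $E(0)\leq2(\|\dot w(0)\|^2+\|A^{1/2}w(0)\|^2)$, and $E(T)\geq\|U[w]\|_*^2$ by Eq.~\eqref{eq:xiphi}. This proves Eq.~\eqref{eq:stab}.

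For the projected equation the argument is the same, with $M$ and $\Gamma$ replaced by $PMP$ and $P\Gamma P$. If $\|S\|>1/2$, we apply Eq.~\eqref{eq:Ebound} with $S=0$ and source $f+\chi S\chi w$. A further use of Gr\"onwall's inequality gives the same bound with an extra factor $e^{C\|S\|T}$.

\section{From quadratures to states}\label{app:states}

Here we prove Eq.~\eqref{eq:transfer} by swapping each of the two states into the same ancilla. Write $\hat X_i=\hat X(u_i)$, $\hat X_i'=\hat X(u_i')$ and $\delta=\max_i\|u_i-u_i'\|_*$. Each set is canonical, $[\hat X_i,\hat X_k]=[\hat X_i',\hat X_k']=\ii\mathsf{J}_{ik}$, with $\mathsf{J}$ the standard symplectic matrix. Add $n$ ancillary modes in their vacuum, with quadratures $\hat s_k$, and let $\Xi=\Psi\otimes|0\rangle$. Define
\begin{equation}
\hat H=\sum_{i,k}\mathsf{J}_{ik}\hat X_i\hat s_k,\qquad\hat H'=\sum_{i,k}\mathsf{J}_{ik}\hat X_i'\hat s_k.
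\end{equation}
The data $u_i,u_i'$ lie in a finite dimensional symplectic subspace, so only finitely many modes are involved. By Eq.~\eqref{eq:state}, $\Xi$ is in the domain of their number operator. Quadratic Hamiltonians are defined on this domain, and the unitaries they generate preserve it.

Conjugation by $e^{\ii\vartheta\hat H'}$ acts as
\begin{equation}\label{eq:rotation}
\hat s_k\mapsto\hat s_k\cos\vartheta+\hat X_k'\sin\vartheta,\qquad\hat X_k'\mapsto\hat X_k'\cos\vartheta-\hat s_k\sin\vartheta,
\end{equation}
and similarly for $\hat H$. The ancilla is therefore in the state $\rQ$ in the vector $e^{-\ii\pi\hat H/2}\Xi$, and in the state $\rU$ in the vector $e^{-\ii\pi\hat H'/2}\Xi$. Partial traces do not increase the trace norm, so Duhamel's formula gives
\begin{equation}\label{eq:Duhamel}
\|\rQ-\rU\|_1\leq2\int_0^{\pi/2}\dd\vartheta\,\big\|e^{\ii\vartheta\hat H'}(\hat H-\hat H')e^{-\ii\vartheta\hat H'}\,\Xi\big\|.
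\end{equation}

Decompose $\hat X_i-\hat X_i'$ into $\sum_lc_{il}\hat X_l'$ plus a quadrature that commutes with every $\hat X_l'$. Up to sign, each $c_{il}$ is the symplectic product of $u_i-u_i'$ with one of the $u_k'$. This product is bounded by the product of the norms, so $|c_{il}|\leq\kappa\delta$. By Eq.~\eqref{eq:rotation}, the operator in Eq.~\eqref{eq:Duhamel} equals
\begin{equation}
\sum_{i,k}\mathsf{J}_{ik}\Big(\hat X(u_i-u_i')+\sum_lc_{il}\big[(\cos\vartheta-1)\hat X_l'-\hat s_l\sin\vartheta\big]\Big)\big(\hat s_k\cos\vartheta+\hat X_k'\sin\vartheta\big).
\end{equation}
Equation~\eqref{eq:state} also implies $\|\hat X(u)\Psi\|\leq\sqrt\nu\,\|u\|_*$. Each product of two quadratures in this sum, with its coefficient, therefore maps $\Xi$ to a vector of norm at most a universal multiple of $(1+\nu)\kappa^3\delta$. The number of products depends only on $n$, which proves Eq.~\eqref{eq:transfer}.

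\end{document}
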